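\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\ER}{\ensuremath{\exists\RR}}
\newcommand{\AR}{\ensuremath{\forall\RR}}
\newcommand{\EAR}{\ensuremath{\exists\forall\RR}}
\newcommand{\EDAR}{\ensuremath{\exists^{\mathrm{D}}\cdot\forall\RR}}
\newcommand{\ExistsESS}{\ensuremath{\exists\mathrm{ESS}}}
\newcommand{\ExistsLSS}{\ensuremath{\exists\mathrm{LSS}}}
\newcommand{\IsESS}{\ensuremath{\mathrm{IsESS}}}
\newcommand{\IsLSS}{\ensuremath{\mathrm{IsLSS}}}
\newcommand{\calG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Hardness for Multi-Player\\ Evolutionarily Stable Strategies}
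\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanc and Hansen proved that deciding whether a symmetric 5-player game has an evolutionarily stable strategy (ESS) is hard for $\EDAR$, the class given by a block of Boolean existential quantifiers followed by a block of real universal quantifiers. A further argument gave the same result for locally superior strategies (LSS).

We give one short proof of both theorems. Our game has an action for each variable of a non-negative quartic polynomial, and one idle action. Correctness follows from the signs of the terms in a single identity. The proof works for every fixed number $m\geq4$ of players, so it also covers 4-player games, which were left open. In particular, recognizing an ESS or an LSS is $\AR$-complete already for four players.
\end{abstract}

\section{Introduction}

Maynard Smith and Price~\cite{MSP73} asked which behaviors can persist in a large population whose members meet at random to play a symmetric game. Their answer is the evolutionarily stable strategy (ESS): a mixed strategy that earns strictly more than any mutant strategy, as long as the mutant is rare enough. Palm~\cite{Pal84} and Broom, Cannings, and Vickers~\cite{BCV97} extended the notion from pairwise encounters to larger groups.

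\begin{figure}[h]
\centering
\begin{tabular}{l|ccc}
Number of opponents who hunt & $0$ & $1$ & $2$\\\hline
Rest & $0$ & $0$ & $0$\\
Hunt & $-1$ & $2$ & $-3$
\end{tabular}
\caption{A 3-player game that stores one bit.}
\label{fig:bit}
\end{figure}

Figure~\ref{fig:bit} shows an example in which hunting pays only in pairs. If each opponent hunts with probability $y/2$, a hunter expects the payoff
\begin{equation}\label{eq:h}
h(y)=(1-y)(2y-1)\enspace.
\end{equation}
This is positive for $\frac12<y<1$, and negative for $y<\frac12$ and for $y>1$. Selection therefore pushes $y$ away from $\frac12$ and towards the nearer of $0$ and $1$, and these two values are the ESS of the game. Such 3-player games, with one pure and one mixed ESS, appear in the classification of Bukowski and Mi\k{e}kisz~\cite{BM04}. We shall use this one to store a bit.

Let $\ExistsESS$ be the problem of deciding whether a symmetric game has an ESS, and let $\IsESS$ be the problem of deciding whether a given strategy is one. For two players, Etessami and Lochbihler~\cite{EL08} and Nisan~\cite{Nis06} showed that $\ExistsESS$ is both NP-hard and coNP-hard and that $\IsESS$ is coNP-complete. Conitzer~\cite{Con19} then proved $\ExistsESS$ to be $\Sigma_2^{\mathrm p}$-complete.

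With more players, classes defined over the reals enter. The main theorem of Blanc and Hansen~\cite{BH22} states that $\ExistsESS$ is $\EDAR$-hard for 5-player games. They also showed that it lies in $\EAR$ and that $\IsESS$ is $\AR$-complete. They obtained the same bounds for the corresponding problems $\ExistsLSS$ and $\IsLSS$ about locally superior strategies (LSS), and asked what happens with three or four players.

Their reduction starts from a non-negative quartic $F(y,z)$ and the question whether some Boolean $y$ makes $F$ positive for all $z$ in a simplex. The game has two actions for each term of $F$. One gadget forces an ESS to be uniform over the terms, a second makes the bits attached to the terms consistent, and duplication of actions keeps all other actions out of the support. Stability is then checked order by order in the frequency of the mutant. Local superiority takes a separate series of estimates. We know of no other proof of these results.

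We reprove them for every fixed $m\geq4$, using none of these gadgets. A mixed strategy of our game is just a point $(y,z)$. The action for $y_i$ earns a multiple of $h(y_i)$, and the actions for $z$ share the cost $F(y,z)$. For a Boolean vector $b$, the advantage of the strategy $(b,0)$ over a population playing $(y,z)$ is then exactly
\[
\sum_i (b_i-y_i)h(y_i)+F(y,z)\enspace.
\]
When $b$ is the rounding of $y$, no term is negative. This shows that the points $(b,0)$ are the only candidates for an ESS, and it also tells which of them are stable and locally superior.

Several ingredients come from earlier work. Reducing from a non-negative quartic is the idea of Blanc and Hansen. Our Proposition~\ref{prop:normal} is a variant of their normal form, and like theirs it uses the repeated squaring of Hansen~\cite[Proposition~2]{Han19} to move solutions into a simplex. Letting mutants on unused actions encode witnesses goes back to~\cite{EL08,Nis06,Con19}, and has a counterpart in the work of Murty and Kabadi~\cite{MK87} on testing whether the origin is a local minimum. Our contribution is the game of Section~\ref{sec:ess} and its analysis. The hardness proof is complete as given, apart from two standard facts about the existential theory of the reals that also underlie~\cite{BH22}.

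\section{Preliminaries}

\subsection{Strategic Form Games}

A symmetric $m$-player game consists of a finite set $S$ of actions and a utility function $u\colon S^m\to\mathbb{Q}$ that is invariant under permutations of its last $m-1$ arguments. The first argument is a player's own action and the rest are those of the opponents. Throughout, $m$ is fixed and $u$ is given as a table.

A strategy is an element of $\Delta(S)$, the set of probability distributions on $S$. We write $u(\sigma;\tau^{m-1})$ for the expected utility of playing $\sigma$ when the opponents play $\tau$ independently. It is linear in $\sigma$. We abbreviate $u(\tau;\tau^{m-1})$ to $u(\tau^m)$. The following standard observation lets us specify a game by polynomials.

\begin{lemma}\label{lem:poly}
For each $s\in S$, let $f_s$ be a rational polynomial of degree at most $m-1$ in the probabilities of the actions. One can construct in polynomial time a symmetric $m$-player game with $u(s;\tau^{m-1})=f_s(\tau)$ for all $s\in S$ and $\tau\in\Delta(S)$.
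\end{lemma}

\begin{proof}
By linearity it suffices to realize a monomial $\tau(s_1)\cdots\tau(s_d)$ with $d\leq m-1$. Pay the fraction of the orderings of the opponents in which the first $d$ of them play $s_1,\dots,s_d$, respectively. This payment is symmetric in the opponents, and its expectation is the monomial.
\end{proof}

\subsection{Evolutionarily Stable Strategies}

For a resident strategy $\sigma$ and a mutant strategy $\tau$, let $\tau_\eps=\eps\tau+(1-\eps)\sigma$.

\begin{definition}[\cite{BCV97}]\label{def:ess}
A strategy $\sigma$ is an \emph{ESS} if, for each strategy $\tau\neq\sigma$, the inequality
\begin{equation}\label{eq:es}
u(\sigma;\tau_\eps^{m-1})>u(\tau;\tau_\eps^{m-1})
\end{equation}
holds for all sufficiently small $\eps>0$. The threshold on $\eps$ may depend on $\tau$.
\end{definition}

The population average $u(\tau_\eps^m)$ equals $\eps\,u(\tau;\tau_\eps^{m-1})+(1-\eps)\,u(\sigma;\tau_\eps^{m-1})$. Hence, for $0<\eps<1$, Inequality~\eqref{eq:es} is equivalent to each of
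\begin{align}
u(\sigma;\tau_\eps^{m-1})-u(\tau_\eps^m)&>0\enspace,\label{eq:resident}\\
u(\tau;\tau_\eps^{m-1})-u(\tau_\eps^m)&<0\enspace.\label{eq:mutant}
\end{align}

\subsection{Locally Superior Strategies}

\begin{definition}\label{def:lss}
A strategy $\sigma$ is an \emph{LSS} if $u(\sigma;\tau^{m-1})>u(\tau^m)$ for all strategies $\tau\neq\sigma$ in some neighborhood of $\sigma$.
\end{definition}

Since $\tau_\eps\to\sigma$ as $\eps\to0$, the form~\eqref{eq:resident} shows that every LSS is an ESS.

\subsection{Real Computational Complexity}

The classes $\ER$, $\AR$, and $\EAR$ consist of the languages that reduce in polynomial time to the truth of existential, universal, and existential-universal sentences over the reals, respectively. The languages in $\AR$ are the complements of those in $\ER$.

Let $\langle x,b\rangle$ be a prefix-free encoding of $x$ followed by $b$. A language $L$ is in $\EDAR$ if there are $A\in\ER$ and a polynomial $n=n(|x|)$ such that
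\begin{equation}\label{eq:class}
x\in L\iff\exists b\in\zo^n:\ \langle x,b\rangle\notin A\enspace.
\end{equation}
By padding, allowing shorter strings $b$ gives the same class. The case $n=0$ is $\AR$.

Our first standard fact is the real Cook--Levin theorem of Blum, Shub, and Smale \cite[Section~6]{BSS89}, \cite[Chapter~5]{BCSS98}. It applies to $\ER$ because this class is the constant-free Boolean part of $\mathrm{NP}_\RR$; see~\cite{BC09}.

\begin{fact}\label{fact:cook}
Let $A\in\ER$. In time polynomial in $\ell$ one can compute a system of integer polynomials of degree at most~$2$ such that a string $v\in\zo^\ell$ is in $A$ if and only if the system has a common real zero whose first $\ell$ coordinates are $v$.
\end{fact}

The second is a bound of Basu and Roy~\cite{BR10}, in the simplified form due to Schaefer and \v{S}tefankovi\v{c}~\cite{SS17}; see also~\cite{AM19}.

\begin{fact}\label{fact:ball}
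A non-empty subset of $\RR^k$ defined by a quantifier-free formula of length at most $\ell$, where $\ell\geq4$, contains a point of Euclidean norm at most $2^{\ell^{8k}}$.
\end{fact}

\subsection{Real Polynomials with Discrete Quantification}

Let $\Delta^N$ be the set of non-negative vectors $z=(z_0,\dots,z_N)$ with coordinate sum~$1$.

\begin{proposition}\label{prop:normal}
Let $L$ and $n$ be as in~\eqref{eq:class}. From $x$ one can compute in polynomial time a rational polynomial $F(y,z)$, in variables $y=(y_1,\dots,y_n)$ and $z=(z_0,\dots,z_N)$, with the following properties.
\begin{enumerate}
\item[\textup{(F1)}] $F$ is a sum of squares of polynomials, each of total degree at most~$2$ and homogeneous of positive degree in $z$.
\item[\textup{(F2)}] $x\in L$ if and only if some $b\in\zo^n$ satisfies $F(b,z)>0$ for all $z\in\Delta^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Fact~\ref{fact:cook} to $A$ and substitute the bits that encode $x$. Replace each variable other than the $n$ that hold $b$ by a difference of two non-negative variables. This gives polynomials $p_j(w_1,\dots,w_k)$ of degree at most~$2$ such that $x\in L$ if and only if one of the sets
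\[
W_b=\{w\in\RR^k \mid w\geq0,\ (w_1,\dots,w_n)=b,\ p_j(w)=0\text{ for all }j\}\enspace,\quad b\in\zo^n,
\]
is empty. Let $\ell\geq\max(4,k)$ be a polynomial bound on the lengths of the formulas defining these sets, and put $t=8k\ell+1$. By Fact~\ref{fact:ball}, each non-empty $W_b$ has a point with $\|w\|_1\leq k\,2^{\ell^{8k}}\leq2^{2^t}$.

Put $N=k+t$ and $Z=z_0+\dots+z_N$. Define linear forms in $z$ by $r_0=Z/4$, by $r_i=z_{k+i}$ for $0<i<t$, and by $r_t=z_0$. The variable $z_N$ will serve as slack. Let
\[
F(y,z)=\sum_j\Bigl(z_0^2\,p_j\bigl(\tfrac{z_1}{z_0},\dots,\tfrac{z_k}{z_0}\bigr)\Bigr)^2
+\sum_{i=1}^n(z_i-y_iz_0)^2+\sum_{i=1}^t(r_iZ-r_{i-1}^2)^2\enspace.
\]
This is a polynomial satisfying (F1). For $z\in\Delta^N$ we have $Z=1$, so the last sum vanishes exactly when
\begin{equation}\label{eq:chain}
r_i=4^{-2^i}\quad\text{for }i=1,\dots,t\enspace.
\end{equation}
In that case $z_0=r_t>0$. Thus $F(b,z)=0$ if and only if \eqref{eq:chain} holds and $(z_1,\dots,z_k)/z_0\in W_b$. In particular, $F(b,\cdot)$ is positive on $\Delta^N$ when $W_b$ is empty.

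If $W_b$ is not empty, take $w\in W_b$ with $\|w\|_1\leq2^{2^t}$. Set $r_1,\dots,r_t$ as in~\eqref{eq:chain} and $(z_1,\dots,z_k)=4^{-2^t}w$. Each of these two groups of coordinates sums to at most $\frac12$, so a choice of $z_N\geq0$ completes them to a zero of $F(b,\cdot)$ in $\Delta^N$. This proves~(F2).
\end{proof}

\section{Complexity of ESS}\label{sec:ess}

We now prove the main theorem. The case $m=5$ is the theorem of Blanc and Hansen.

\begin{theorem}\label{thm:ess}
For every fixed $m\geq4$, $\ExistsESS$ is $\EDAR$-hard for $m$-player games.
\end{theorem}

\begin{proof}
Let $L\in\EDAR$, and compute $F$ from the input $x$ by Proposition~\ref{prop:normal}. By~(F1), $F$ is non-negative, and its zeros are preserved when $z$ is multiplied by a positive number. Moreover, each monomial of $F$ has degree at most~$4$ and contains a $z$-variable. Factoring one such variable out of each monomial, we write
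\[
F(y,z)=\sum_{j=0}^N z_jF_j(y,z)\enspace,\qquad\deg F_j\leq3\enspace.
\]

The game $\calG$ has actions $a_1,\dots,a_n$, actions $c_0,\dots,c_N$, and an idle action $\star$. We describe a strategy $\tau$ by the scaled probabilities $y_i=(n+1)\tau(a_i)$ and $z_j=(n+1)\tau(c_j)$. This identifies $\Delta(S)$ affinely with
\[
K=\{(y,z)\mid y\geq0,\ z\geq0,\ \|y\|_1+\|z\|_1\leq n+1\}\enspace.
\]
With $h$ as in~\eqref{eq:h}, the payoffs against $\tau=(y,z)$ are
\begin{align*}
u(\star;\tau^{m-1})&=0\enspace,\\
u(a_i;\tau^{m-1})&=(n+1)\,h(y_i)\enspace,\\
u(c_j;\tau^{m-1})&=-(n+1)\,F_j(y,z)\enspace.
\end{align*}
These have degree at most $3\leq m-1$, so Lemma~\ref{lem:poly} constructs $\calG$ in polynomial time.

A strategy $(y',z')$ earns $\sum_iy_i'h(y_i)-\sum_jz_j'F_j(y,z)$ against $\tau=(y,z)$. For $b\in\zo^n$, the advantage of the strategy $\sigma_b=(b,0)$ over $\tau$ is therefore
\begin{equation}\label{eq:key}
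D_b(\tau):=u(\sigma_b;\tau^{m-1})-u(\tau^m)=\sum_{i=1}^n(b_i-y_i)h(y_i)+F(y,z)\enspace.
\end{equation}
Let $K_b$ be the set of $(y,z)\in K$ with $y_i\leq\frac12$ whenever $b_i=0$ and $y_i\geq\frac12$ whenever $b_i=1$. The sets $K_b$ are convex and cover $K$, and $K_b$ contains $\sigma_b$. We have
\[
(b_i-y_i)h(y_i)=
\begin{cases}
y_i(1-y_i)(1-2y_i)&\text{if }b_i=0,\\
(1-y_i)^2(2y_i-1)&\text{if }b_i=1.
\end{cases}
\]
So on $K_b$ every term of~\eqref{eq:key} is non-negative, and the $i$th term is positive when $0<|y_i-b_i|<\frac12$.

\begin{lemma}\label{lem:main}
The game $\calG$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] Every ESS is one of the strategies $\sigma_b$.
\item[\textup{(b)}] If $F(b,z)=0$ for some $z\in\Delta^N$, then $\sigma_b$ is not an ESS.
\item[\textup{(c)}] If $F(b,z)>0$ for all $z\in\Delta^N$, then $\sigma_b$ is an LSS, and hence an ESS.
\end{enumerate}
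\end{lemma}

\begin{proof}
(a) Let $\sigma\in K_b$ with $\sigma\neq\sigma_b$, and take the mutant $\tau=\sigma_b$. By convexity $\tau_\eps\in K_b$, so $D_b(\tau_\eps)\geq0$. Thus \eqref{eq:mutant} fails for all $0<\eps<1$, and $\sigma$ is not an ESS.

(b) Take the resident $\sigma=\sigma_b$ and the mutant $\tau=(b,z)\in K$. Then $\tau_\eps=(b,\eps z)$ and $D_b(\tau_\eps)=F(b,\eps z)=0$. Thus \eqref{eq:resident} fails for all $0<\eps<1$.

(c) Let $\tau=(y,z)\neq\sigma_b$ satisfy $|y_i-b_i|<\frac12$ for all $i$. Then $\tau\in K_b$, so no term of~\eqref{eq:key} is negative. If $y_i\neq b_i$ for some $i$, the $i$th term is positive. Otherwise $y=b$ and $z\neq0$, and $F(b,z)$ is positive because $z/\|z\|_1\in\Delta^N$. In both cases $D_b(\tau)>0$.
\end{proof}

By Lemma~\ref{lem:main} and (F2), $\calG$ has an ESS if and only if $x\in L$.
\end{proof}

The upper bounds are those of~\cite{BH22}, and we recall the reason. The difference of the two sides of~\eqref{eq:es} is a polynomial in $\eps$ of degree less than $m$. It is positive for all small $\eps>0$ exactly when it is non-zero and its lowest non-zero coefficient is positive. This is a quantifier-free condition on $(\sigma,\tau)$, so $\ExistsESS\in\EAR$ and $\IsESS\in\AR$.

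\begin{theorem}\label{thm:isess}
For every fixed $m\geq4$, $\IsESS$ is $\AR$-complete for $m$-player games. Hardness holds even when the given strategy is pure.
\end{theorem}

\begin{proof}
For $L\in\AR$, run the reduction with $n=0$. The only $\sigma_b$ is the pure strategy $\star$. By Lemma~\ref{lem:main} and (F2), it is an ESS if and only if $x\in L$.
\end{proof}

\section{Complexity of LSS}

No further analysis of the game is needed.

\begin{theorem}\label{thm:lss}
For every fixed $m\geq4$, $\ExistsLSS$ is $\EDAR$-hard for $m$-player games.
\end{theorem}

\begin{proof}
Every LSS is an ESS, and by Lemma~\ref{lem:main} every ESS of $\calG$ is an LSS. So the reduction of Theorem~\ref{thm:ess} applies unchanged.
\end{proof}

Definition~\ref{def:lss} directly places $\ExistsLSS$ in $\EAR$.

\begin{theorem}\label{thm:islss}
For every fixed $m\geq4$, $\IsLSS$ is $\AR$-complete for $m$-player games. Hardness holds even when the given strategy is pure.
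\end{theorem}

\begin{proof}
Hardness is again the case $n=0$. For membership we follow~\cite{BH22}. By B\"urgisser and Cucker~\cite[Theorem~9.2]{BC09}, deciding sentences $\exists\eps_0>0\ \forall\eps\in(0,\eps_0)\ \forall\tau:\varphi(\eps,\tau)$ with $\varphi$ quantifier-free is in $\AR$. Let $\varphi$ state that if $\tau$ is a strategy with $\|\tau-\sigma\|_2^2=\eps$, then $u(\sigma;\tau^{m-1})>u(\tau^m)$.
\end{proof}

\section{Conclusion}

The hardness results of Blanc and Hansen for both ESS and LSS follow from Identity~\eqref{eq:key}, and four players suffice. In their game, four players evaluate a monomial of $F$ and a fifth selects it. Here the monomials are summed in the payoff table, so the fifth player is not needed.

The method stops at four players. With three, the left side of~\eqref{eq:key} is a cubic in $\tau$ and cannot express a sum of squares of quadratics. We leave the 3-player case open, as well as the gap between $\EDAR$ and $\EAR$ for the two existence problems.

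\end{document}
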